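\documentclass[aps,prd,onecolumn,notitlepage,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\begin{document}
\title{Sharp Density-Slope Conditions for the Dimming of Thin Accretion Disks around Rotating Black Holes in Dark Matter Halos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dark matter halo around a rotating black hole is often modeled by replacing the Kerr mass $M$ with a mass function $M+M_D(r)$. Numerical work on four double power-law halos suggests that the characteristic orbits then move outward and that the thin accretion disk becomes fainter. We determine when these trends hold, without expanding in the spin or in the halo mass. If the logarithmic density slope lies between $0$ and $4/3$, the innermost stable circular orbit lies outside the Kerr one for every spin. If the slope is also nondecreasing, the radiative flux and the temperature are below their Kerr values at every radius of that region. For prograde spins above $\sqrt{11}M/4$ the flux result uses one more condition at $r<4M$, which Navarro--Frenk--White, Hernquist and Dehnen halos satisfy automatically. The number $4/3$ is optimal: above it, there are double power-law halos that move the disk edge inward and brighten the inner disk. We deduce that extended halos with inner slope $\gamma<3/2$ lower the peak flux and the peak brightness of the face-on image of an opaque prograde disk. We also show that the outer boundary of the photon shell can move inward, and that a finite-mass halo brightens the far disk.
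\end{abstract}
\maketitle

\section{Introduction}

The horizon-scale images of M87* and Sgr A* \cite{EHT1,EHT2} have made the surroundings of supermassive black holes accessible to observation. For radiatively efficient sources, the geometry is connected to the emitted light by the thin disk model \cite{SS,NT,PT}. Since these black holes lie at the centers of dark matter halos, it is natural to ask in which direction a halo changes the disk emission. The question has been studied for static black holes \cite{Bosh,HF1} and for rotating ones \cite{HF2,Zhang}.

The closest work to ours is that of Zhang, Tong, Ye, Liu and Li \cite{Zhang}. They use the rotating metric generated by Zhao's profile \cite{Zhao} (see also \cite{LYL}). From numerical calculations for four profiles, they conclude that the halo moves the horizon, the photon shell and the innermost stable circular orbit (ISCO) outward, lowers the peak flux, and dims the image. Analytic results are available for nonrotating black holes at first order in the halo mass. Hassanabadi, Chen, Zare and Perlick \cite{Hass} obtained the light ring and ISCO shifts in a power-law cusp. Deng, Liu and Guo \cite{Deng} obtained the ISCO shift for a general profile and radial stress, and noted that a positive density does not fix its sign (see also \cite{Bravo}). Two gaps remain. First, we know of no criterion that holds for all spins and for halos of finite strength. Second, the flux is an integral over the disk, so its change cannot be read off from the shift of the inner edge.

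In this work we address both gaps for the geometry of Ref.~\cite{Zhang}. We prove that the ISCO moves outward under a local inequality between the slopes of the density and of the enclosed mass, and that this inequality is sharp. Our main result is that the flux lies below the Kerr flux at \emph{every} radius of the inner halo, for an infinite-dimensional class of profiles with arbitrary normalization. The two results have the same optimal slope threshold, $4/3$. The proof turns the Page--Thorne integral into a first-order differential equation and applies the standard first-contact comparison argument. We also give explicit halos for which the trends of Ref.~\cite{Zhang} are reversed.

The paper is arranged as follows. Section~\ref{sec2} introduces the spacetime and the class of halos. Section~\ref{sec3} treats the ISCO and the photon shell. Section~\ref{sec4} proves the flux inequality and discusses its limits. Section~\ref{sec5} derives the consequences for the peak flux and the image, and Sec.~\ref{sec6} concludes. We set $G=c=1$, and also $M=1$ except where $M$ is displayed. A subscript $K$ denotes the Kerr value at the same $M$, $a$, radius and accretion rate.

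\section{Rotating black holes with dark matter halos}\label{sec2}

\subsection{The metric}

The spacetime of Ref.~\cite{Zhang} belongs to the G\"urses--G\"ursey family \cite{GG},
\begin{equation}\label{metric}
ds^2=-\frac{\Delta}{\Sigma}\left(dt-a\sin^2\theta\,d\phi\right)^2+\frac{\sin^2\theta}{\Sigma}\left[(r^2+a^2)d\phi-a\,dt\right]^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2,
\end{equation}
where $\Sigma=r^2+a^2\cos^2\theta$ and
\begin{equation}
\Delta=r^2+a^2-2rm(r),\qquad m(r)=M+M_D(r),\qquad M_D(r)=4\pi\int_0^r\rho(\tilde r)\,\tilde r^2d\tilde r .
\end{equation}
We allow any positive, twice continuously differentiable density for which $M_D(r)$ is finite, and we take $|a|\le M$. Negative $a$ describes retrograde motion. All orbits considered lie in the exterior region $r>M$, $\Delta>0$. Since $\Delta<\Delta_K$, this region lies outside the Kerr horizon.

The source of Eq.~(\ref{metric}) has radial pressure equal to minus its energy density. It is therefore an effective halo model. Collisionless halos \cite{Cardoso,FC} have different metrics and can shift the ISCO the other way \cite{Deng,HF1}. Our results concern Eq.~(\ref{metric}).

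\subsection{Slopes of the halo}

We describe the halo by its density slope and its mass slope,
\begin{equation}\label{slopes}
s=-\frac{r\rho'}{\rho},\qquad k=\frac{rM_D'}{M_D},\qquad\text{so that}\qquad \frac1k=\int_0^1u^2\,\frac{\rho(ur)}{\rho(r)}\,du .
\end{equation}
The integral shows that
\begin{equation}\label{krange}
s_1\le s\le s_2<3\ \text{ on }(0,r]\quad\Longrightarrow\quad 3-s_2\le k(r)\le3-s_1 .
\end{equation}
The halo enters the orbits through
\begin{equation}\label{eph}
\epsilon=M_D,\qquad p=rM_D'-M_D=(k-1)\epsilon,\qquad h=rp'=(2-s)k\epsilon .
\end{equation}

For the flux we shall assume, on an interval $0<r\le R$,
\begin{enumerate}
\item[(A)] $s\ge0$ and $s'\ge0$;
\item[(B)] $k\ge3/2$ and $s\le1+1/k$;
\item[(C)] if $a>\sqrt{11}M/4\simeq0.83M$, also $(1+s)k\le5$ at the radii $r<4a^2/M$.
\end{enumerate}
These conditions do not involve the normalization of $\rho$. By Eq.~(\ref{krange}), condition (A) gives $3-s\le k\le3$. Hence \emph{(A) and $s\le4/3$ together imply (B)}.

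It is convenient to define
\begin{equation}
H=\frac hp,\qquad \kappa=\frac{2\epsilon}{p}-1=\frac{3-k}{k-1},\qquad N=3-3p+h .
\end{equation}
We have $h-p=(k+1-sk)\epsilon$. Using $s\ge3-k$, we also have $3-H=[(1+s)k-3]/(k-1)\ge3-k$. Conditions (A) and (B) therefore give
\begin{equation}\label{cone}
H\ge1,\qquad 0\le\kappa\le3,\qquad 3-H\ge\frac\kappa2,\qquad rN'=-sh-rs'k\epsilon\le0 .
\end{equation}
The inequality in (C) is equivalent to
\begin{equation}\label{coneC}
\kappa\ge2-H .
\end{equation}

Zhao's profile \cite{Zhao} and its slope are
\begin{equation}\label{zhao}
\rho=\rho_s\left(\frac r{r_s}\right)^{-\gamma}\left[1+\left(\frac r{r_s}\right)^{\alpha}\right]^{(\gamma-\beta)/\alpha},\qquad s=\frac{\gamma+\beta(r/r_s)^\alpha}{1+(r/r_s)^\alpha}.
\end{equation}
We take $\alpha>0$ and $\beta\ge\gamma\ge0$, so (A) holds. As $r\to0$, $(s,k)\to(\gamma,3-\gamma)$, and for $\gamma<3/2$ this point satisfies the inequalities in (B) and (C) strictly. Thus \emph{every Zhao halo with $\gamma<3/2$ obeys (A)--(C) up to some radius $R=x_0r_s$}, where $x_0>0$ depends only on $(\alpha,\beta,\gamma)$.

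Condition (C) is automatic in two common cases.
\begin{itemize}
\item If $\gamma\ge1$, then $k\le2$, and (B) gives $(1+s)k\le2k+1\le5$.
\item If $\alpha\le1$, then $rs'\le s$, so $\rho(ur)/\rho(r)\ge\exp[(1-u)s(r)]$. Equation~(\ref{slopes}) gives $1/k\ge1/3+s/12+s^2/60$. This implies $(1+s)k\le5$ wherever $s\le4/3$.
\end{itemize}
These cases include the Dehnen family $(1,4,\gamma)$ and all four profiles of Ref.~\cite{Zhang}.

For the Navarro--Frenk--White (NFW) halo \cite{NFW}, put $\xi=r/(r+r_s)$ and $A=4\pi\rho_sr_s^3$. Then
\begin{equation}\label{nfw}
M_D=A\sum_{n\ge2}\frac{\xi^n}{n},\qquad rM_D'=A\xi^2,\qquad h=A\xi^2(1-2\xi).
\end{equation}
It follows that $h-p\ge A\xi^2(1/2-5\xi/3)$, and that $k\ge3/2$ for $\xi\le1/3$. One may therefore take $R=3r_s/7$. For the Hernquist halo \cite{Hern}, $k=2r_s/(r+r_s)$ and $s=4-3k/2$, which gives $R=(2-\sqrt3)r_s$.

\section{Geodesic properties}\label{sec3}

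\subsection{Time-like geodesics}

On the equatorial plane the metric is
\begin{equation}
ds^2=-dt^2+(r^2+a^2)d\phi^2+\frac{2m}{r}(dt-a\,d\phi)^2+\frac{r^2}{\Delta}dr^2 .
\end{equation}
A circular geodesic with angular velocity $\Omega$ obeys $r\Omega^2+(m/r)'(1-a\Omega)^2=0$. Therefore
\begin{equation}\label{omega}
\Omega=\frac{\omega}{1+a\omega},\qquad \omega=\frac{z}{r^{3/2}},\qquad z=\sqrt{1-p}.
\end{equation}
We use the abbreviations
\begin{equation}\label{abbr}
\sigma=\frac a{\sqrt r},\quad y=1-\sigma,\quad \nu=1-z,\quad b=z-\sigma,\quad d=\frac\Delta r,\quad e=d-b^2 .
\end{equation}
The tangent $(1+a\omega)\partial_t+\omega\partial_\phi$ has squared norm $-e/r$, so the orbit is timelike for $e>0$ and null for $e=0$. In Kerr, $e_K=r-3+2\sigma$. Since $d=d_K-2\epsilon$ and $p=2\nu-\nu^2$, we have exactly
\begin{equation}\label{de}
e_K-e=2\epsilon-p+2\sigma\nu .
\end{equation}

For a timelike orbit with specific energy $E$ and angular momentum $L$, we follow Chandrasekhar \cite{Chandra} and set $x=L-aE$. Then
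\begin{equation}\label{Ex}
u^t=\frac{1+a\omega}{\sqrt{e/r}},\qquad E=\frac{1-2m/r+a\omega}{\sqrt{e/r}},\qquad x=\frac{r^2\omega-a}{\sqrt{e/r}} .
\end{equation}
We also define
\begin{equation}\label{qX}
q=-\frac{2r\omega'}{\omega}=3+\frac h{z^2}=\frac{N}{z^2},\qquad X=\frac{x^2}{r^2}=\frac{b^2}{e}.
\end{equation}
Differentiating $e/r=1+2a\omega-r^2\omega^2-2m/r$ and using $(m/r)'=-r\omega^2$ gives
\begin{equation}\label{eprime}
(e/r)'=-2(r^2\omega-a)\omega',\qquad\text{that is,}\qquad re'=e+qzb .
\end{equation}

The radial motion at fixed $E$ and $x$ is governed by
\begin{equation}
r^2\dot r^2=U(r)=(E^2-1)r^2-x^2-2aEx-a^2+\frac{2m}{r}(r^2+x^2).
\end{equation}
Here $U'=2r[E^2-1+2m/r-\omega^2(r^2+x^2)]$, so on a circular orbit $U''=-2r^2\omega^2[4-q(1+X)]$. The orbit is thus radially stable if and only if
\begin{equation}\label{stab}
q(1+X)<4,\qquad\text{or equivalently}\qquad \left(1-\frac h{z^2}\right)d>4b^2 ,
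\end{equation}
and it is marginally stable in the case of equality. In Kerr the condition is $d_K>4y^2$, which is $r^2-6r+8a\sqrt r-3a^2>0$. Outside the horizon it holds exactly for $r>r_K$, where $r_K\in[1,9]$ is the Kerr ISCO radius \cite{BPT}.

\medskip
\noindent\textbf{Theorem 1.} \emph{Suppose that the circular orbit at radius $r$ is stable or marginally stable, and that at this radius}
\begin{equation}\label{isco}
k\ge1,\qquad s\le3-\frac12\left(k+\frac1k\right).
\end{equation}
\emph{Then $r>r_K$. In particular, this holds for every spin and every halo normalization if $0\le s\le4/3$ on $(0,r]$.}

\medskip
\noindent\emph{Proof.} Condition (\ref{isco}) says that $p\ge0$ and $2\epsilon h\ge p^2$. Put $\hat h=h/z^2$. Equation~(\ref{stab}) gives $0\le\hat h\le1$. Since $y=b+\nu$, the Cauchy--Schwarz inequality yields
\begin{equation}
4y^2\le\frac{4b^2}{1-\hat h}+\frac{4\nu^2}{\hat h}\le d+\frac{4z^2}{(1+z)^2}\frac{p^2}{h}<d+2\epsilon=d_K .
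\end{equation}
If a denominator vanishes, so does its numerator, and that term is omitted. The last inequality is strict because either $z<1$ or $p=0$. Hence $r>r_K$. Finally, $0\le s\le4/3$ gives $5/3\le k\le3$, and on this interval the bound on $s$ in Eq.~(\ref{isco}) is at least $4/3$. \hfill$\square$

\medskip
To see that the criterion is sharp, consider a weak halo and $-1\le a<1$. At the Kerr ISCO, $r_K=1+2y+3y^2$ and $(d_K-4y^2)'=6y^2/r_K$, where $y$ ranges over $(0,4/3]$. The zero is simple, so it persists for small halo normalization. Linearizing Eq.~(\ref{stab}) gives the shift
\begin{equation}\label{shift}
\delta r_{\rm ISCO}=\frac{r_K\,\epsilon}{3y^2}\left[1-2(k-1)y+2k(2-s)y^2\right].
\end{equation}
At $a=0$ this agrees with Refs.~\cite{Hass,Deng}. For $7/4\le k\le3$, choose the spin with $y=1/(k-1)$. The bracket becomes $2k(2-s)/(k-1)^2-1$, which is negative exactly when Eq.~(\ref{isco}) fails. The case $k=3$ singles out $y=1/2$, that is, $a=\sqrt{11}/4$ and $r_K=11/4$. At this spin,
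\begin{equation}\label{shift2}
\delta r_{\rm ISCO}=\frac{11}{6}\,\epsilon\,(4-ks).
\end{equation}

A negative shift occurs within Zhao's family. Fix any $s_0\in(4/3,2)$, take $\gamma=0$ and $\beta=4$, and choose $r_s$ so that $s(11/4)=s_0$. At $r=11/4$ we have $1\le\rho(ur)/\rho(r)\le(1-s_0/4)^{-4/\alpha}$, so $k\to3$ as $\alpha\to\infty$. For large $\alpha$ and small $\rho_s$, the ISCO therefore moves \emph{inward}, although $0\le s\le s_0$ at all smaller radii. The number $4/3$ in Theorem 1 cannot be increased.

\subsection{Null geodesics}

As in Ref.~\cite{Zhang}, we take the boundaries of the photon shell to be the prograde and retrograde equatorial light rings. At a light ring $e=0$, and Eq.~(\ref{de}) gives
\begin{equation}\label{ring}
e_K=(3-k)\epsilon+2\sigma\nu .
\end{equation}
Outside the Kerr horizon, $e_K$ is negative inside the Kerr light ring and positive beyond it.

\medskip
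\noindent\textbf{Theorem 2.} \emph{A prograde light ring ($a>0$) at which $1\le k\le3$ lies outside the Kerr one. A retrograde light ring at which $1\le k\le2$ does not lie inside the Kerr one. The bound $k\le2$ is optimal.}

\medskip
\noindent\emph{Proof.} For $\sigma>0$ the two terms in Eq.~(\ref{ring}) are nonnegative and do not both vanish. For $\sigma\le0$ and $1\le k\le2$ we have $0\le\nu\le p\le\epsilon$ and $\nu\le1$, so $e_K\ge\nu(1-2|\sigma|)$. This is nonnegative if $|\sigma|\le1/2$. If $|\sigma|>1/2$, it gives $e_K\ge1-2|\sigma|$, that is, $r\ge4$. This contradicts $r=a^2/\sigma^2<4$.

For optimality, take $a=-1$ and a pure power law with $2<k\le3$, normalized by $p(4)=1$. Then $e(4)=1-(3-k)/(k-1)>0$, while $e=-b^2<0$ at the horizon. There is thus a ring inside the Kerr radius $r=4$. \hfill$\square$

\medskip
For a weak halo, Eq.~(\ref{ring}) and $re_K'=e_K+3y$ give
\begin{equation}
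\delta r_{\rm ring}=\frac{r\epsilon}{3y}\left[2-(k-1)y\right].
\end{equation}
The value of $y$ at the retrograde ring increases from $1$ to $3/2$ as $|a|$ increases from $0$ to $1$. The outer boundary of the photon shell therefore moves inward at high spin whenever $k>7/3$. For $r_s\gg M$ this means $\gamma<2/3$. In a uniform core it moves inward at every nonzero spin.

\section{Emission properties of thin accretion disks}\label{sec4}

\subsection{The radiative flux}

By a disk we mean an interval of stable circular orbits whose inner end $r_{\rm in}$ is marginally stable and free of torque. The determinant of the equatorial metric is $-r^2$, so the Page--Thorne flux \cite{PT} is
\begin{equation}\label{PT}
\mathcal F=-\frac{\dot m}{4\pi r}\frac{\Omega'\,W}{(E-\Omega L)^2},\qquad W=\int_{r_{\rm in}}^r(E-\Omega L)L'\,d\tilde r .
\end{equation}
The identity $dE=\Omega\,dL$ is equivalent to $dE=\omega\,dx$. Hence
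$(E-\Omega L)\,dL=E\,dx-x\,dE=(E-\omega x)\,dx=\sqrt{e/r}\,dx$.
Equations~(\ref{Ex}) and (\ref{eprime}) then give
\begin{equation}\label{Wp}
W'=2r\omega+\omega'(r^2+x^2)=\frac{z}{2\sqrt r}\left[4-q(1+X)\right].
\end{equation}
We introduce
\begin{equation}
\psi=\frac{W}{r^2\omega},\qquad v=\frac Ne,\qquad f=v\psi,\qquad c=\frac bz ,
\end{equation}
and note that $qX=vc^2$ and $qzb/e=vc$. With $E-\Omega L=1/u^t$, the flux takes the form
\begin{equation}\label{flux}
\mathcal F=\frac{\dot m}{8\pi r^2}\,f .
\end{equation}
Equations~(\ref{eprime}) and (\ref{Wp}) yield
\begin{align}
2r\psi'&=(4-q)(1-\psi)-qX,\label{psiode}\\
2rf'&=v-3f-(q-3)(v-f)-(vc)^2-2fvc+2rf\,\frac{N'}{N}.\label{fode}
\end{align}

\medskip
\noindent\textbf{Theorem 3.} \emph{Let $|a|\le M$, and let the halo satisfy (A)--(C) on $(0,R]$. Then, at every radius $r\le R$ of the disk,}
\begin{equation}\label{main}
0<\mathcal F(r)<\mathcal F_K(r),
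\end{equation}
\emph{whatever the normalization of the halo. The same ordering holds for the temperature $T\propto\mathcal F^{1/4}$. In particular, for $a\le\sqrt{11}M/4$ it suffices that the slope be nondecreasing with $0\le s\le4/3$, and the number $4/3$ cannot be increased.}

\medskip
The proof has three steps. We bound the Kerr solution, then show that $\psi<\psi_K$, and finally show that $f$ cannot reach $f_K$. Note that (A) and (B) give $2\epsilon h\ge2\epsilon p\ge p^2$. Thus $r_{\rm in}>r_K$ by Theorem 1.

\subsection{Bounds for the Kerr disk}

For $r>r_K$ define
\begin{equation}
\mu=v_K=\frac3{e_K},\qquad w=3X_K=\mu y^2\in(0,1),\qquad K=1-\psi_K,\qquad \tau=\frac\sigma y .
\end{equation}
Then $y=1/(1+\tau)$, and Eq.~(\ref{psiode}) becomes $2r\psi_K'=1-w-\psi_K$. We need three bounds.

First, for $\sigma>0$ the condition $a\le1$ means $r\le\sigma^{-2}$. Hence $e_K\le y^2(1+2\sigma)/\sigma^2$, and
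\begin{equation}\label{K1}
w\ge w_1=\frac{3\sigma^2}{1+2\sigma}=\frac{3\tau^2}{(1+\tau)(1+3\tau)} .
\end{equation}
The function $w_1$ is increasing. It equals $4/15$, $3/8$ and $27/55$ at $\sigma=2/5$, $1/2$ and $3/5$, and it exceeds $1/2$ at $\tau=8/5$.

Second, $W_K'<(\sqrt r)'$ and $r_K\ge1$, so
\begin{equation}\label{K2}
K>\sqrt{r_K/r}\ge|\sigma| .
\end{equation}

Third, we claim that
\begin{equation}\label{K3}
\psi_K\le\bar\psi(w)=\frac{3(1-w)^2}{3+5w},\qquad\text{that is,}\qquad K\ge\frac{w(11-3w)}{3+5w}.
\end{equation}
From $ry'=\sigma/2$ and $re_K'=e_K+3y$ we obtain $-rw'/w=1+(w-\sigma)/y$. This is at least $1$ for $\sigma\le0$. For $\sigma>0$, Eq.~(\ref{K1}) shows that it is at least $1-\sigma/(1+2\sigma)\ge2/3$. Consequently,
\begin{equation}
2r\frac{d\bar\psi}{dr}\ge\frac{4w(1-w)(11+5w)}{(3+5w)^2}\ge\frac{8w(1-w)}{3+5w}=1-w-\bar\psi .
\end{equation}
Thus $\sqrt r\,(\bar\psi-\psi_K)$ is nondecreasing. It is nonnegative at $r_K$, which proves Eq.~(\ref{K3}).

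\subsection{Comparison of the flux integrals}

We now show that
\begin{equation}\label{torque}
\psi<\psi_K
\end{equation}
throughout the part of the disk with $r\le R$. This step uses only $2\epsilon\ge p>0$ and $h\ge p$.

At $r_{\rm in}$ we have $\psi=0<\psi_K$. If there were a first radius with $\psi=\psi_K$, then $(\psi_K-\psi)'\le0$ there. At such a radius Eq.~(\ref{psiode}) gives
\begin{equation}\label{contact1}
\frac{2r}{q}(\psi_K-\psi)'=\frac{q-3}{q}\,(K+X_K)-(X_K-X).
\end{equation}
We show that the right-hand side is positive.

Let $\ell=y/e_K=X_K/y$. We have $X=b^2/e\ge2\ell b-\ell^2e$ and $b=y-\nu$. Moreover, $e_K-e\ge2\sigma\nu$ by Eq.~(\ref{de}). Therefore
\begin{equation}
X_K-X\le2\nu\ell(1-\sigma\ell)=2\nu\ell(1+X_K-\ell).
\end{equation}
On the other hand, since $0<z<1$,
\begin{equation}
\frac{q-3}{q}=\frac{h}{3z^2+h}\ge\frac{p}{3z^2+p}=\frac{\nu(1+z)}{1+2z^2}>\frac{2\nu}{3}.
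\end{equation}
It is thus enough to prove the Kerr inequality
\begin{equation}\label{kerrineq}
K+X_K\ge3\ell(1+X_K-\ell).
\end{equation}

If $w\ge12/25$, we bound the right-hand side by $3(1+X_K)^2/4$. Equation~(\ref{kerrineq}) then follows from $\psi_K\le(1-w)(3+w)/12$. By Eq.~(\ref{K3}), this holds when $5w^2+54w-27\ge0$, which is true for $w\ge12/25$.

If $w<12/25$, Eq.~(\ref{K1}) gives $\sigma<3/5$. Hence $\ell<5X_K/2<(1+X_K)/2$, and the right-hand side of Eq.~(\ref{kerrineq}) is at most $5w(2-w)/4$. By Eq.~(\ref{K3}),
\begin{equation}
K+\frac w3-\frac{5w(2-w)}{4}\ge\frac{w\,(75w^2-121w+54)}{12(3+5w)}>0,
\end{equation}
because the quadratic has negative discriminant. This proves Eq.~(\ref{torque}).

\subsection{Comparison of the fluxes}

At $r_{\rm in}$ we have $f=0<f_K$. Suppose that there is a first radius in the disk, with $r\le R$, at which $f=f_K$. Then $(f-f_K)'\ge0$ there. We shall derive the opposite inequality.

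At this radius $v\psi=\mu\psi_K$, so Eq.~(\ref{torque}) gives $v>\mu$ and $1-\psi>K$. Stability and $h\ge p$ give $3<q<4$ and $1/2<z^2<1$. Subtract the Kerr version of Eq.~(\ref{fode}), use $N'\le0$, and discard the term $-(vc-\mu y)^2$. The result is
\begin{equation}\label{sub}
2r(f-f_K)'\le v-\mu-(q-3)(v-f)-2(\mu y+f)(vc-\mu y).
\end{equation}
Here $vc-\mu y=y(v-\mu)-v\sigma\nu/z$. Define
\begin{equation}\label{YD}
Y=2y(\mu y+f)=2w\left(1+\frac{\psi_K}{y}\right),\qquad
D=\frac{z^2}{p}\left(1-\frac\mu v\right)>0 .
\end{equation}
Using Eq.~(\ref{de}) and $\nu=p/(1+z)$, we find
\begin{equation}\label{Dform}
D=\frac1q\left[\mu\left(\kappa+\frac{2\sigma}{1+z}\right)-3+H\right].
\end{equation}
Dividing Eq.~(\ref{sub}) by $vp/z^2$ gives
\begin{equation}\label{contact2}
\frac{2rz^2}{vp}(f-f_K)'<(1-Y)D+\frac{z}{1+z}\,Y\tau-HK .
\end{equation}
It remains to show that the right-hand side is not positive. For $\sigma>0$ it suffices to prove
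\begin{equation}\label{target}
HK+(Y-1)D\ge\frac{Y\tau}{2}.
\end{equation}
There are four cases.

\medskip
\noindent\emph{Case 1: $\sigma\le0$.} If $Y\ge1$, no term on the right of Eq.~(\ref{contact2}) is positive. If $Y<1$, then $\mu\le w<1/2$. Equations~(\ref{cone}) and (\ref{Dform}) would then give $qD\le\kappa(\mu-1/2)\le0$, contrary to $D>0$.

\medskip
\noindent\emph{Case 2: $\sigma>0$ and $Y<1$.} Here $w<1/2$. Equation~(\ref{cone}), together with $q>3$ and $2/(1+z)<3/2$, gives
\begin{equation}
D\le\bar D=\max\left(\mu-\tfrac12,0\right)+\tfrac12\mu\sigma .
\end{equation}
Since $H\ge1$, it suffices to show that
\begin{equation}
\Phi=K-(1-Y)\bar D-Y\tau/2\ge0 .
\end{equation}

Suppose first that $w\le1/4$. Then $\sigma<2/5$ and $\mu<25w/9\le25/36$. It follows that $\bar D\le7\mu/25+\mu/5<4w/3$. Equation~(\ref{K3}) gives $K>2w>\bar D$, and Eq.~(\ref{K2}) gives $K>\sigma\ge\tau/2$. Thus $K$ exceeds every convex combination of $\bar D$ and $\tau/2$, and $\Phi>0$.

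Now suppose that $1/4<w<1/2$. At fixed $w$ and $\sigma$, $\Phi$ is an affine function of $\psi_K$. The condition $Y<1$ confines $\psi_K$ to $[0,\psi_1]$, where $\psi_1=y(1-2w)/(2w)$. We check the two endpoints.

At $\psi_1$ we have $\Phi=1-\psi_1-\tau/2$. If $\sigma\le1/2$, this is positive because $\psi_1<y$ and $\tau/2\le\sigma$. If $\sigma>1/2$, Eq.~(\ref{K1}) gives $w>3/8$ and $\tau<8/5$. Then $\psi_1<1/6$, and $\Phi>1-1/6-4/5>0$.

At $0$ we have $\Phi=1-\tau/2-(1-2w)(\bar D-\tau/2)$. From $\mu<(1+\tau)^2/2$ and Eq.~(\ref{K1}),
\begin{equation}
\bar D-\frac\tau2<\frac34\tau(1+\tau),\qquad 0<1-2w\le\frac{1+4\tau-3\tau^2}{(1+\tau)(1+3\tau)} .
\end{equation}
Hence $(1-2w)(\bar D-\tau/2)<(1+4\tau-3\tau^2)/4$, and $\Phi>3(1-\tau)^2/4\ge0$.

\medskip
\noindent\emph{Case 3: $0<\sigma\le1/2$ and $Y\ge1$.} Now $\tau\le1$ and $y\ge1/2$, so $Y\tau/2\le w(1+2\psi_K)$. Equation~(\ref{K3}) implies $(1+2w)\psi_K<1-w$, because $3(1-w)(1+2w)<3+5w$. Therefore $Y\tau/2<K\le HK$, which proves Eq.~(\ref{target}).

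\medskip
\noindent\emph{Case 4: $\sigma>1/2$ and $Y\ge1$.} This requires $a>0$ and $r<4a^2$. For $a\le\sqrt{11}/4$ we have $r>r_K\ge11/4\ge4a^2$, so the case does not arise. Otherwise condition (C), and hence Eq.~(\ref{coneC}), is available.

Here $\tau>1$. Equations~(\ref{K1}) and (\ref{K3}) give
\begin{equation}\label{c4a}
1-w\le\frac{y(1+3\sigma)}{1+2\sigma}\le\frac{4y}{3},\qquad
\psi_K\le\bar\psi(w_1)=\frac{y^2(1+3\sigma)^2}{1+4\sigma+9\sigma^2+10\sigma^3}\le y^2 .
\end{equation}
In particular, $K\ge3/4$. They also give $\psi_K/y\le4(1-w)/(3+5w)\le1-w$, so $Y\le2w(2-w)\le2$. Finally, Eq.~(\ref{K1}) yields
\begin{equation}\label{c4b}
\mu\ge\frac{3\tau^2(1+\tau)}{1+3\tau}\ge\tau^2+\frac\tau2,\qquad \mu\sigma\ge\frac{3\tau^3}{1+3\tau}\ge\tau^2-\frac\tau3 .
\end{equation}

Since $D>0$, $q<4$ and $z<1$, we have $4D\ge\mu(\kappa+\sigma)-3+H$. Thus Eq.~(\ref{target}) follows if
\begin{equation}
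4HK-2\tau+(Y-1)\left[\mu(\kappa+\sigma)-3+H-2\tau\right]\ge0 .
\end{equation}
Replace $\kappa$ by its lower bound $\max(2-H,0)$. The left-hand side is then affine in $H$ on $[1,2]$ and increasing for $H\ge2$. It is therefore enough to check $H=1$ and $H=2$, where it equals
\begin{align}
\Psi_1&=4K-2\tau+(Y-1)j_1,& j_1&=\mu(1+\sigma)-2-2\tau\ge2\tau^2-\tfrac{11}6\tau-2,\\
\Psi_2&=8K-2\tau+(Y-1)j_2,& j_2&=\mu\sigma-1-2\tau\ge\tau^2-\tfrac73\tau-1 .
\end{align}
The lower bounds come from Eq.~(\ref{c4b}). Each quadratic asserted to be positive below has negative discriminant.

Consider $\Psi_2$. If $j_2\le0$, then $Y\le2$ gives $\Psi_2\ge6-2\tau+j_2\ge\tau^2-13\tau/3+5>0$. If $j_2>0$ and $\tau\le3$, then $\Psi_2\ge6-2\tau\ge0$. If $j_2>0$ and $\tau>3$, Eq.~(\ref{c4a}) gives $K\ge15/16$ and $Y-1\ge2w-1\ge1/3$. Hence $3\Psi_2\ge\tau^2-25\tau/3+43/2>0$.

Consider $\Psi_1$ for $1<\tau\le8/5$. We have $0\le Y-1\le2(1+y)w-1$ and $j_1=[(2-y)w-2y]/y^2$. Either $(Y-1)j_1\ge0$, or minimization over $w$ gives
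\begin{equation}
(Y-1)j_1\ge[2(1+y)w-1]\,j_1\ge-\frac{(4y+3-2\tau)^2}{8(1+y)(2-y)}\ge-\frac{(5-2\tau)^2}{17},
\end{equation}
where we used $5/13\le y<1/2$. In both cases,
\begin{equation}
\Psi_1\ge4-\frac4{(1+\tau)^2}-2\tau-\frac{(5-2\tau)^2}{17}.
\end{equation}
The right-hand side is concave. It equals $8/17$ at $\tau=1$ and $4/5-100/169-81/425>0$ at $\tau=8/5$. It is therefore positive on the whole interval.

Finally, consider $\Psi_1$ for $\tau>8/5$. Now $j_1>0$ and $w>1/2$. At fixed $w$ and $\tau$, $\Psi_1$ is affine in $\psi_K\in[0,y^2]$, so we again check the endpoints. At $\psi_K=y^2$ we have $4K>17/5$, and Eq.~(\ref{c4a}) gives $Y-1\ge1-2y/3-8y^2/3>1/3$. Hence
\begin{equation}
3\Psi_1\ge2\tau^2-\frac{47}6\tau+\frac{41}5>0 .
\end{equation}
At $\psi_K=0$ we have $\Psi_1=4-2\tau+(2w-1)j_1$, which is positive for $\tau\le2$. For $\tau=2+\eta$ with $\eta>0$, Eq.~(\ref{c4a}) gives $2w-1\ge(1+3\eta)/[3(3+\eta)]$. Therefore
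\begin{equation}
3(3+\eta)\Psi_1\ge\left(\frac73-\frac{29}6\eta+\frac{29}2\eta^2\right)+6\eta^3>0 .
\end{equation}

\medskip
In every case Eq.~(\ref{contact2}) gives $(f-f_K)'<0$, a contradiction. Thus $f<f_K$. Also $f>0$, since $N=qz^2>0$ and $W'>0$. This proves Eq.~(\ref{main}).

For optimality, take the Zhao halos constructed after Eq.~(\ref{shift2}). Their slope is nondecreasing and is at most $s_0$ on $(0,r_K]$, with $s_0$ arbitrarily close to $4/3$. Their disks begin inside $r_K$. Just outside $r_{\rm in}$ we therefore have $\mathcal F>0=\mathcal F_K$. This completes the proof of Theorem 3. \hfill$\square$

\subsection{Range of the dimming}

The dimming is confined to the inner halo. Suppose that a Zhao halo has $\beta>3$ and that the disk extends to infinity. Then $z^2\to m(\infty)/M$, $q\to3$, $e/r\to1$ and $X\to0$. Equation~(\ref{psiode}) gives $\psi\to1$, and so
\begin{equation}
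\lim_{r\to\infty}\frac{\mathcal F}{\mathcal F_K}=\frac{m(\infty)}{M}>1 .
\end{equation}
The far disk is brighter than in Kerr.

A lower bound on $k$ is also needed. For $\rho\propto r^{-2}$ we have $k=1$ and $s=2$, which satisfy all our other conditions. If the constant $\epsilon/r$ is below $1/2$, the same argument gives $\mathcal F/\mathcal F_K\to(1-2\epsilon/r)^{-1}>1$. We do not claim that the value $3/2$ in (B) is optimal.

A dense halo can remove the disk altogether. By Eq.~(\ref{stab}), a stable orbit requires $p+h<1$. Consider the NFW halo with $\rho_sM^2=10^{-4}$ and $r_s=30M$, the values quoted for the flux curves of Ref.~\cite{Zhang}. In Eq.~(\ref{nfw}) we then have $A\simeq33.9$, which gives $p+h\simeq1.04$ at $r=6M$ and $p\simeq1.32$ at $r=15M$. The function $h$ increases for $r<15M$. For $r<30M$ it is positive, so $p$ increases there. Hence, for any spin, there is no stable circular orbit in $6M\le r\le30M$, and no circular geodesic at all in $15M\le r\le30M$. The flux curves of Ref.~\cite{Zhang} extend into this range, so they cannot follow from Eqs.~(\ref{metric}) and (\ref{PT}) with these parameter values. Our proof does not use those curves.

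\section{Bolometric images of thin accretion disks}\label{sec5}

\subsection{Redshift}

A photon emitted at radius $r$ with angular momentum per unit energy $\lambda$ carries the brightness $\chi^4\mathcal F$ to an observer in the asymptotically flat region. Here
\begin{equation}
\chi=\frac{1}{u^t(1-\lambda\Omega)},\qquad \frac1{(u^t)^2}=\frac{re}{(r+\sigma z)^2}.
\end{equation}
Let the disk be prograde, $a\ge0$, and assume (A)--(C). Equation~(\ref{de}) and $e_K<r+\sigma$ give
\begin{equation}
\frac e{e_K}\le1-\frac{2\sigma\nu}{r+\sigma}\le\left(\frac{r+\sigma z}{r+\sigma}\right)^2 .
\end{equation}
Thus $u^t\ge u^t_K$. Equation~(\ref{omega}) also gives $\Omega\le\Omega_K$. With Theorem 3, it follows that
\begin{equation}\label{bright}
\chi^4\mathcal F<\chi_K^4\mathcal F_K\qquad\text{for } r\le R,\quad 0\le\lambda<1/\Omega_K .
\end{equation}
At equal emission radius and equal $\lambda$, the approaching side of the disk is therefore fainter than in Kerr. The same holds for the whole face-on image of this region, since every ray reaching the symmetry axis has $\lambda=0$.

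\subsection{Peak flux and peak brightness}

When the halo is extended, the outer disk cannot compete with the Kerr peak, whatever the outer profile.

\medskip
\noindent\textbf{Theorem 4.} \emph{Assume (A)--(C) with $R=400M$. Suppose that the disk begins inside $R$ and has $\Omega'<0$ throughout, as positivity of its flux requires. Then $\mathcal F<\max\mathcal F_K$ on the entire disk. If also $a\ge0$ and the disk is opaque, every point of its face-on image is fainter than the brightest point of the face-on Kerr image.}

\medskip
\noindent\emph{Proof.} The face-on Kerr image contains a direct image of every disk radius \cite{GL}. For $r\le R$, the claims therefore follow from Eqs.~(\ref{main}) and (\ref{bright}).

Suppose that the disk extends beyond $R$. Along the disk $0<q<4$, so $r^2\omega=\sqrt r\,z$ increases. Since $z^2>1/2$ at $R$, we have $r^2\omega>14$ and $c=1-a/(r^2\omega)>13/14$ for $r>R$. Equation~(\ref{Wp}) gives $W'\le(r^2\omega)'$, so $\psi<1$. Stability gives $vc^2=qX<4$. Hence
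\begin{equation}\label{outer}
\frac{8\pi\mathcal F}{\dot m}<\frac{4}{400^2}\left(\frac{14}{13}\right)^2<3\times10^{-5}\qquad(r>R).
\end{equation}
Moreover, $\chi=1/u^t<1$ for $\lambda=0$, because $(1+a\omega)^2-e/r=(r^2+a^2)\omega^2+2m/r>0$.

In Kerr, $w=3y^2/(r-1-2y)$ increases with $y$, and $y\le1+r^{-1/2}$. Thus $w\le3/(r-2\sqrt r)$ for $r\ge9$. Since $r_K\le9$,
\begin{equation}
W_K(16)\ge\int_3^4\left[1-\frac{3}{u(u-2)}\right]du=1-\frac32\ln\frac32>0.39 .
\end{equation}
With $e_K(16)\le27/2$, this gives $8\pi\mathcal F_K(16)/\dot m>8.4\times10^{-5}$ for every spin. For $a\ge0$ and $\lambda=0$ we also have $\chi_K^2(16)\ge16\cdot13/(65/4)^2$, so $\chi_K^4(16)>0.6$. Both the Kerr flux and the Kerr brightness at $r=16$ therefore exceed the bound (\ref{outer}). \hfill$\square$

\medskip
By Sec.~\ref{sec2}, Theorem 4 applies to every Zhao halo with $\gamma<3/2$ once $r_s\ge400M/x_0$, for any $\rho_s$ that admits such a disk. It is enough that $r_s\ge934M$ for the NFW profile and $r_s\ge1500M$ for the Hernquist profile. Galactic scale radii exceed these values by several orders of magnitude.

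\section{Conclusion}\label{sec6}

We have compared thin disks around rotating black holes in dark matter halos with their Kerr counterparts, without approximation in the spin or the halo mass. The comparison is controlled by the slopes of the halo and not by its normalization.

For the orbits, the ISCO moves outward whenever $k\ge1$ and $s\le3-(k+1/k)/2$. This covers all halos with slopes between $0$ and $4/3$, and the threshold is reached at $a=\sqrt{11}M/4$. For $1\le k\le3$ the prograde light ring also moves outward, but the retrograde ring can move inward in cores and shallow cusps.

For the emission, the flux and temperature are below their Kerr values at every radius where conditions (A)--(C) hold out to that radius. For extended halos this proves the suppression of the peak flux reported in Ref.~\cite{Zhang}, and the dimming of the brightest part of the face-on image. Above the slope $4/3$ the edge of the disk can instead brighten, and a finite-mass halo brightens the far disk.

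Several questions remain open. We have not determined whether condition (C) can be dropped for $a>\sqrt{11}M/4$ in sharply truncated cores. We have not ordered the total luminosities, or the peak brightness of inclined images, which depends on the photon paths as well as on the flux. It would also be useful to apply the comparison method to self-consistent collisionless halos.

\end{document}
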